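\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\op}{\mathrm{op}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Self}{Self}
\DeclareMathOperator{\Sym}{Sym}
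\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Embedding Lie monoids]{Embedding Lie monoids into full transformation monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Self\Omega$ be the monoid of all selfmaps of a set~$\Omega$. Monod and Thom recently answered a question of Ulam by proving that every Lie group embeds abstractly into $\Self\NN$. We treat the same question for monoids and for groups of infinite dimension, with the following results:
\begin{itemize}
\item[(1)] Every analytically generated monoid with countably many principal right ideals embeds into $\Self\NN$. In particular, countably many analytic flows on a manifold always generate a group that acts faithfully on~$\NN$. This fails for two smooth flows on the line.
\item[(2)] A regular connected Lie monoid embeds into $\Self\NN$ if{f} $se=ese$ for every element~$s$ and every idempotent~$e$. Otherwise, it has no faithful action on fewer than $2^{\aleph_0}$ points.
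\item[(3)] The multiplicative monoid of a finite-dimensional real algebra embeds into $\Self\NN$ if{f} its elements have only countably many different left annihilators.
\item[(4)] For each~$n$, there is a commutative connected Lie monoid that embeds into $\Self\NN$ if{f} $2^{\aleph_0}\les\aleph_n$.
\end{itemize}
By~(4), Ulam's question for one explicit commutative Lie monoid is equivalent to the continuum hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a set~$\Omega$, let $\Self\Omega$ be the monoid of all maps from~$\Omega$ to itself, written on the left of their arguments, and let $\Sym\Omega$ be its group of units. Reversing the multiplication of a semigroup~$S$ gives its \emph{dual}~$S^\op$. The \emph{degree} $\deg S$ is the least infinite cardinal~$\kappa$ such that~$S$ has a semigroup embedding into $\Self\kappa$. No continuity is required of the embedding, even if~$S$ carries a topology.

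If $S$ has cardinality $\fc=2^{\aleph_0}$, then $\aleph_0\les\deg S\les\fc$. Ara\'ujo and Wehrung \cite[Corollary~3.8]{AW} showed that a monoid and its dual can lie at opposite ends of this interval: the dual of $\Self\NN$ has degree~$\fc$. Their paper grew out of Bergman's study~\cite{Be}, following de~Bruijn~\cite{dB} and McKenzie~\cite{McK}, of the groups and monoids of cardinality~$2^\kappa$ that can act faithfully on~$\kappa$ points.

The best-known problem in this area is Ulam's~\cite{Ul}, which asks whether every Lie group has degree~$\aleph_0$. Thomas~\cite{Th} proved this for linear groups, and his result was rediscovered by Kallman~\cite{Ka} and by Ershov and Churkin~\cite{EC}. Monod~\cite{Mo} settled the nilpotent case. Conversano and Monod~\cite{CM} reduced the problem to simple Lie groups. Finally, Monod and Thom~\cite{MT} handled the simple groups by a deformation argument, and so completed the solution. This leads to three further questions.

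\begin{question}\label{Qu:1}
Can finite dimension be dispensed with? For instance, does a group generated by finitely many flows have degree~$\aleph_0$?
\end{question}

\begin{question}\label{Qu:2}
Which connected Lie monoids embed into $\Self\NN$, and which embed into its dual?
\end{question}

\begin{question}\label{Qu:3}
What is the degree of the endomorphism monoid of a finite-dimensional module over a real algebra?
\end{question}

We answer Question~\ref{Qu:1} positively for analytic flows and negatively for smooth ones, and we answer Question~\ref{Qu:3} completely. We answer Question~\ref{Qu:2} for regular monoids. We give no criterion for arbitrary connected Lie monoids, but we prove that any such criterion must depend on the size of the continuum. More precisely:

\begin{itemize}
\item (cf. Theorem~\ref{T:Main} and Corollary~\ref{C:Groups}) \emph{If a subsemigroup of an analytically generated monoid~$T$ meets at most~$\kappa$ of the $\cR$-classes of~$T$, where $\kappa$ is infinite, then its degree is at most~$\kappa$. In particular, every group generated by countably many Lie groups acting analytically on one manifold embeds into $\Sym\NN$.}

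\item (cf. Theorem~\ref{T:Regular}) \emph{A regular connected Lie monoid has degree~$\aleph_0$ if $se=ese$ for every element~$s$ and every idempotent~$e$, and degree~$\fc$ otherwise.}

\item (cf. Theorem~\ref{T:Algebra}) \emph{The degree of the multiplicative monoid of a finite-dimensional real algebra is~$\aleph_0$ plus the number of left annihilators of its elements.}

\item (cf. Theorem~\ref{T:CH}) \emph{For each $n\ges0$, some Euclidean space carries a commutative monoid structure, with polynomial multiplication, whose degree is the least infinite~$\kappa$ with $\fc\les\kappa^{+n}$.}
\end{itemize}

For Lie groups, the first statement is the theorem of Monod and Thom. Our proof is also a deformation argument. It uses no structure theory and no reduction to simple groups, and this is why it applies to monoids and in infinite dimension.

Several ingredients have earlier sources. Coloring a point by a function that expresses it in a transcendence basis, together with a small box, is a method from the partition theory of Euclidean space; see Schmerl~\cite{Sc}. The analytic substitute for a transcendence basis is familiar in model theory; compare Wilkie~\cite{Wi}. Identifying indices that agree up to a finite level is the device behind de~Bruijn's embedding theorems; see \cite[Sections~2 and~3]{Be}.

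Section~\ref{S:Open} lists some questions that remain open.

\section{Basic concepts}\label{S:Basic}

We work in ZFC. The letter~$\kappa$ always denotes an infinite cardinal, and $\kappa^{+n}$ is its $n$th successor. Finite sets count as countable.

Elements $x$, $y$ of a monoid~$M$ are \emph{$\cR$-equivalent} if $xM=yM$. The monoid is \emph{regular} if for each~$s$ there is~$t$ with $sts=s$. In that case, every principal right ideal is generated by an idempotent. A \emph{left congruence} is an equivalence relation preserved by all left translations. The \emph{residuals} of a subset~$L$ of~$M$ are the sets
\[
L_t=\setm{s\in M}{st\in L},\qquad t\in M.
\]
A family of sets \emph{separates} two points if one of its members contains exactly one of them. The following is the Myhill--Nerode construction from automata theory.

\begin{lemma}\label{L:Crit}
For a monoid~$M$, the following are equivalent:
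\begin{enumerate}
\item[(i)] $\deg M\les\kappa$.
\item[(ii)] The points of~$M$ are separated by a family of at most~$\kappa$ subsets, each with at most~$\kappa$ residuals.
\item[(iii)] Equality on~$M$ is the intersection of at most~$\kappa$ left congruences, each with at most~$\kappa$ classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). View $M$ inside $\Self\kappa$ and use the sets $L=\setm{s}{s(p)=q}$ for $p,q\in\kappa$. The residual~$L_t$ depends only on~$t(p)$.

(ii)$\Rightarrow$(iii). The relation $L_t=L_{t'}$ is a left congruence, because $L_{mt}=\setm{s}{sm\in L_t}$. Moreover, $t\in L$ if{f} $1\in L_t$.

(iii)$\Rightarrow$(i). The action of~$M$ on the disjoint union of the quotients is faithful.
\end{proof}

A group has degree~$\aleph_0$ if{f} it embeds into $\Sym\NN$, if{f} it has countably many subgroups of countable index with trivial intersection. De~Bruijn~\cite{dB} proved that \emph{every abelian group of cardinality at most~$\fc$ has degree~$\aleph_0$}; two proofs are given in~\cite{Mo}.

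Manifolds are real-analytic, finite-dimensional, Hausdorff, second countable, and without boundary. A \emph{Lie monoid} is a monoid on a manifold, with analytic multiplication. We call a subset~$E$ of a manifold \emph{analytic} if every point of the manifold has an open neighborhood in which~$E$ is the common zero set of a family of analytic functions. Analytic subsets are closed, and their inverse images under analytic maps are analytic. The set where two analytic maps agree is analytic. By the \emph{identity theorem}, a proper analytic subset of a connected manifold has empty interior.

A \emph{box} in~$\RR^k$ is a product of bounded open intervals with rational endpoints. A \emph{cell of level~$n$} is a product of intervals of the form $[i2^{-n},(i+1)2^{-n})$, with~$i$ an integer. We allow $k=0$.

\section{Analytically generated monoids}\label{S:Analytic}

Let $T$ be a monoid and let~$\Pi$ be a set of maps $\pi\colon\RR^k\to T$, where~$k$ may depend on~$\pi$. A \emph{word} is a map of the form
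\[
(x_1,\dots,x_m)\mapsto\pi_1(x_1)\cdots\pi_m(x_m),
\]
with $m\ges0$ and $\pi_1,\dots,\pi_m\in\Pi$.

\begin{definition}\label{D:AnGen}
The monoid~$T$ is \emph{analytically generated} if there is a countable set~$\Pi$ such that every element of~$T$ is a value of a word and, for all words $\sigma\colon\RR^k\to T$ and $\tau\colon\RR^l\to T$, the set
\[
E(\sigma,\tau)=\setm{(x,y)\in\RR^{k+l}}{\sigma(x)=\tau(y)}
\]
is an intersection of analytic subsets of~$\RR^{k+l}$.
\end{definition}

Every Lie monoid is analytically generated: take for~$\Pi$ a countable atlas. Examples of infinite dimension appear in Section~\ref{S:Flows}.

\begin{theorem}\label{T:Main}
Let $S$ be a subsemigroup of an analytically generated monoid~$T$. If~$S$ meets at most~$\kappa$ of the $\cR$-classes of~$T$, then $\deg S\les\kappa$.
\end{theorem}

The proof takes three lemmas. The first two express the elements of~$T$ through real parameters that are independent, in the sense that an equation between such expressions remains true when the parameters move. The third uses this freedom to shorten any chain that would identify two distinct elements.

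Fix $\Pi$ as in Definition~\ref{D:AnGen}. By the Lindel\"of property, each $E(\sigma,\tau)$ is the intersection of countably many analytic sets. For each of these sets, cover the ambient space by boxes, on each of which the set is defined by countably many analytic functions. Let~$\cF$ be the smallest set of analytic functions on boxes that contains all the functions just chosen, the rational constants, and the coordinate functions, and that is closed under the following operations:
\begin{itemize}
\item composition, which includes restriction to a smaller box;
\item partial differentiation;
\item passing from a function~$f$ on a box $Q\times I\subseteq\RR^k\times\RR$, with $\partial f/\partial y$ nowhere zero, to the function $g\colon Q\to I$ satisfying $f(x,g(x))=0$, if there is one.
\end{itemize}
The last function~$g$ is unique and analytic. The set~$\cF$ is countable.

Call $B\subseteq\RR$ \emph{independent} if every member of~$\cF$ that vanishes at a tuple of pairwise distinct elements of~$B$ vanishes identically. By Zorn's Lemma, we may fix a maximal independent set~$B$. A \emph{$B$-point} is a tuple of elements of~$B$, with repetitions allowed.

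\begin{lemma}\label{L:Span}
Every real number is the value of a member of~$\cF$ at a $B$-point.
\end{lemma}

\begin{proof}
This is clear for the elements of~$B$, so let $r\notin B$. By maximality, some nonzero $f\in\cF$, defined on $Q\times I$, vanishes at $(t,r)$, where~$t$ is a $B$-point with distinct coordinates.

Suppose that $f(t,\cdot)$ vanishes on~$I$. For each rational $y\in I$, the function $f(\cdot,y)$ belongs to~$\cF$ and vanishes at~$t$, hence on~$Q$. Then $f=0$ by continuity, a contradiction.

Thus $r$ is a zero of $f(t,\cdot)$ of some finite order $e\ges1$. The implicit function theorem, applied to $\partial^{e-1}f/\partial y^{e-1}$ near $(t,r)$, gives $g\in\cF$ with $g(t)=r$.
\end{proof}

A \emph{term} is a map $\sigma\circ g\colon Q\to T$, where~$Q$ is a box, $\sigma$ is a word, and the components of~$g$ belong to~$\cF$. There are countably many terms. A pointwise product of terms on one box is a term. Permuting, identifying, or adding variables also turns terms into terms.

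\begin{lemma}\label{L:Terms}\hfill
\begin{enumerate}
\item[(i)] Any two elements of~$T$ have the form $\gamma(t)$, $\delta(t)$, for terms $\gamma$, $\delta$ on one box and one $B$-point~$t$.
\item[(ii)] The set where two terms on a box~$Q$ agree is closed in~$Q$. If it contains a $B$-point with distinct coordinates, then it equals~$Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Write the elements as values of words, apply Lemma~\ref{L:Span} to each argument, and concatenate the resulting $B$-points.

(ii). The set in question is an intersection of sets $g^{-1}(E)$, where the components of~$g$ belong to~$\cF$ and~$E$ is one of the analytic sets chosen above. Hence it is closed.

Let $t\in g^{-1}(E)$ be a $B$-point with distinct coordinates. On some box~$Q'$ containing~$g(t)$, the set~$E$ is defined by functions $h_\nu\in\cF$. Choose a box $Q''\subseteq Q$ containing~$t$ with $g(Q'')\subseteq Q'$. The functions $h_\nu\circ g$ on~$Q''$ belong to~$\cF$ and vanish at~$t$, so they vanish identically. Thus the analytic set $g^{-1}(E)$ contains~$Q''$, and therefore equals~$Q$.
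\end{proof}

For $y,y'\in T$, write $y\to_n y'$ if there are a term~$\gamma$, a cell~$C$ of level~$n$ contained in its domain, and $B$-points $t,t'\in C$ such that
\[
y=y\gamma(t)\quad\text{and}\quad y'=y\gamma(t').
\]
An \emph{$N$-chain} from~$y_0$ to~$y_m$ is a sequence $y_0\to_{n_1}y_1\to_{n_2}\cdots\to_{n_m}y_m$ with $m\ges0$ and all $n_j\ges N$.

\begin{lemma}\label{L:Collapse}
For distinct $a,b\in T$, there is~$N$ such that no $N$-chain leads from~$a$ to~$b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Terms}, we can write $a=\alpha(u_0)$ and $b=\beta(u_0)$, and find a cell~$C_0$ containing the $B$-point~$u_0$ on which the terms~$\alpha$ and~$\beta$ are defined and nowhere equal. Let~$N$ be its level. We prove that there is no $N$-chain from~$\alpha(u)$ to~$\beta(u)$, for \emph{any} $B$-point $u\in C_0$.

Suppose otherwise, and choose~$u$ and the chain so that the length~$m$ is least. Then $m\ges1$. Let the $j$th step have level~$n_j$ and witnesses $\gamma_j$, $C_j$, $t_j$, $t'_j$. Put $n=\max_j n_j$. List without repetition the elements $c_1,\dots,c_l$ of~$B$ that occur in the tuples $u$, $t_j$, $t'_j$, and let~$D$ be the cell of level~$n$ containing $c=(c_1,\dots,c_l)$.

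For $x\in\RR^l$, denote by $u[x]$, $t_j[x]$, $t'_j[x]$ the tuples obtained by replacing each~$c_i$ with~$x_i$. Since~$n$ is the largest level involved,
\begin{equation}\label{Eq:Stay}
u[x]\in C_0\quad\text{and}\quad t_j[x],t'_j[x]\in C_j,\qquad\text{for all }x\in D.
\end{equation}
The points~$x$ for which all these tuples lie in the domains of the corresponding terms form a box~$Q$, and $D\subseteq Q$ by~\eqref{Eq:Stay}. Define terms on~$Q$ by
\[
y_j(x)=\alpha(u[x])\,\gamma_1(t'_1[x])\cdots\gamma_j(t'_j[x]),\qquad 0\les j\les m.
\]
The equations
\begin{equation}\label{Eq:Persist}
y_{j-1}(x)=y_{j-1}(x)\gamma_j(t_j[x])\quad(1\les j\les m),\qquad y_m(x)=\beta(u[x])
\end{equation}
hold at $x=c$. By Lemma~\ref{L:Terms}(ii), they hold throughout~$Q$.

Now let $x_i$ be the least of the numbers $c_1,\dots,c_l$ that lie in the same dyadic interval of level~$n$ as~$c_i$. Then~$x$ is a $B$-point of~$D$. By~\eqref{Eq:Stay} and~\eqref{Eq:Persist}, the elements $y_0(x),\dots,y_m(x)$ form an $N$-chain from $\alpha(u[x])$ to $\beta(u[x])$. Take~$j$ with $n_j=n$. Then $t_j[x]=t'_j[x]$, and so $y_j(x)=y_{j-1}(x)$. Deleting the $j$th step contradicts the minimality of~$m$.
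\end{proof}

We can now prove the theorem. We may assume that $1\in S$. Choose a representative in each $\cR$-class of~$T$ that meets~$S$, and let~$r_x$ be the representative of $x\in S$. By Lemma~\ref{L:Terms}(i), there are terms $\gamma_x$, $\delta_x$ on one box and a $B$-point~$t_x$ such that
\[
x=r_x\gamma_x(t_x)\quad\text{and}\quad r_x=x\delta_x(t_x).
\]
For each~$N$, choose a cell~$C_{x,N}$ of level at least~$N$ that contains~$t_x$ and is contained in that box. Call $(r_x,\gamma_x,\delta_x,C_{x,N})$ the \emph{$N$-color} of~$x$. There are at most~$\kappa$ colors.

If $x$ and~$x'$ have the same $N$-color $(r,\gamma,\delta,C)$, then for each $s\in S$,
\[
sx=sx\,\delta(t_x)\gamma(t_x)\quad\text{and}\quad sx'=sx\,\delta(t_x)\gamma(t_{x'}).
\]
Hence $sx\to_n sx'$ for some $n\ges N$, as witnessed by the term $(v,w)\mapsto\delta(v)\gamma(w)$ and the cell $C\times C$. The set of all such pairs $(sx,sx')$ is reflexive and symmetric. Its transitive closure~$\theta_N$ is a left congruence on~$S$ with at most~$\kappa$ classes, and any two $\theta_N$-equivalent elements are joined by an $N$-chain. By Lemma~\ref{L:Collapse}, the intersection of the~$\theta_N$ is equality. Lemma~\ref{L:Crit} completes the proof of Theorem~\ref{T:Main}.

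Two endomorphisms of a vector space with the same range are $\cR$-equivalent, so we obtain the following.

\begin{corollary}\label{C:Ranges}
Let $V$ be a finite-dimensional real vector space. A subsemigroup of $(\End V,\circ)$ whose members have at most~$\kappa$ different ranges has degree at most~$\kappa$.
\end{corollary}

\section{Groups generated by flows}\label{S:Flows}

A group has a single $\cR$-class. Hence every analytically generated group embeds into $\Sym\NN$.

\begin{corollary}\label{C:Groups}
Each of the following groups embeds into $\Sym\NN$:
\begin{enumerate}
\item[(i)] the group of transformations of a manifold generated by countably many analytic actions of Lie groups, for instance by countably many analytic flows;
\item[(ii)] a subgroup of a Banach--Lie group generated by countably many continuous one-parameter subgroups;
\item[(iii)] the union of an increasing sequence of Lie groups with continuous inclusions.
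\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and~(iii), obtain~$\Pi$ from countable atlases of the given Lie groups. In~(ii), use the given one-parameter subgroups, which are analytic. In~(i), the set $E(\sigma,\tau)$ is the intersection, over all points~$p$ of the manifold, of the analytic sets $\setm{(x,y)}{\sigma(x)(p)=\tau(y)(p)}$. In~(ii), it is locally the zero set of an analytic map into a Banach space, and we compose this map with all continuous linear functionals. In~(iii), any two words are analytic maps into a single Lie group.
\end{proof}

Neither analyticity nor countability can be dropped from~(i). The commutator computation in the next proof adapts an argument of Churkin, which is reproduced in~\cite{Mo}.

\begin{proposition}\label{P:Smooth}
The group generated by the translations of~$\RR$ and the flow of a nonzero, compactly supported, smooth vector field on~$\RR$ does not embed into $\Sym\NN$.
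\end{proposition}

\begin{proof}
Let $\tau_t$ be translation by~$t$, and put $g_t=\tau_tg\tau_{-t}$. Let~$p$ be the time-one map of the flow. Some $q=p_t$ moves the largest point of the support of~$p$, so $[p,q]\neq1$. We show that $[p,q]$ belongs to every subgroup~$H$ of countable index.

The group $A=\setm{t}{\tau_t\in H}$ is uncountable, so $p_sH=p_tH$ for some $s<t$ in~$A$. Conjugating by~$\tau_{-s}$ gives $p_c^{-1}p\in H$, where $c=t-s\in A$. Multiplying conjugates of this element by powers of~$\tau_c$, we get $p_{kc}^{-1}p\in H$ for all $k\ges1$. Thus $p_a^{-1}p\in H$ for arbitrarily large~$a$, and similarly $q_b^{-1}q\in H$ for arbitrarily large~$b$. If~$a$ and $b-a$ are large enough, then~$p_a$ and~$q_b$ commute with $p$, with $q$, and with each other. Hence $[p,q]=[p_a^{-1}p,q_b^{-1}q]\in H$.
\end{proof}

\begin{proposition}\label{P:Full}
The group of all analytic diffeomorphisms of~$\RR^3$ does not embed into $\Sym\NN$. Neither does its subgroup generated by all analytic flows.
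\end{proposition}

\begin{proof}
Identify $\RR^3$ with $\HH\times\RR$, where~$\HH$ is the upper half-plane. The group generated by all analytic flows contains $\mathrm{PSL}_2(\RR)$, acting on the first factor, and the shears $S_f(z,y)=(z,y+f(z))$ for analytic $f\colon\HH\to\RR$. Let~$H$ be a subgroup of countable index, and let~$A$ be the group of constants~$c$ with $S_c\in H$. It suffices to prove that $A=\RR$.

The group $H$ meets every hyperbolic one-parameter subgroup of $\mathrm{PSL}_2(\RR)$ nontrivially. Hence it contains a Schottky group of rank two, and so a discrete free subgroup~$\Gamma$ with an infinite basis $\gamma_0,\gamma_1,\dots$\,. Let~$V$ be the additive group of all analytic~$f$ such that each $f\circ\gamma_i-f$ is constant. These constants define a homomorphism $V\to\RR^\NN$.

This homomorphism is onto. Indeed, for an unbranched Galois covering of a noncompact Riemann surface, every homomorphism from the deck group to~$\mathbb{C}$ has the form $\gamma\mapsto F\circ\gamma-F$ with~$F$ holomorphic \cite[Section~28]{Fo}. Apply this to $\HH\to\Gamma\backslash\HH$ and take real parts.

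As $\gamma_i^{-1}S_f\gamma_iS_f^{-1}=S_{f\circ\gamma_i-f}$, the subgroup $\setm{f\in V}{S_f\in H}$ is mapped into~$A^\NN$. Therefore $(\RR/A)^\NN$ is countable, and so $A=\RR$.
\end{proof}

\section{Regular Lie monoids and endomorphism monoids}\label{S:Regular}

For regular connected Lie monoids, the bound of Theorem~\ref{T:Main} is exact.

\begin{theorem}\label{T:Regular}
For a regular connected Lie monoid~$M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ embeds into $\Self\NN$.
\item[(ii)] $\deg M<\fc$.
\item[(iii)] $se=ese$ for every $s\in M$ and every idempotent $e\in M$.
\item[(iv)] $M$ has countably many principal right ideals.
\end{enumerate}
\end{theorem}

We first bound the number of connected stabilizers by the degree, and then recover the principal right ideals from these stabilizers.

Let $M$ be any connected Lie monoid and let~$G$ be its group of units. By the implicit function theorem, $G$ is open in~$M$ and is a Lie group. For $x\in M$, put $G_x=\setm{g\in G}{gx=x}$, and let~$G_x^\circ$ be its identity component.

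\begin{lemma}\label{L:Stab}
There are at most $\deg M$ different groups~$G_x^\circ$.
\end{lemma}

\begin{proof}
View $M$ inside $\Self\kappa$, where $\kappa=\deg M$. For finite $F\subseteq\kappa$, write $x\equiv_Fy$ if~$x$ and~$y$ agree on~$F$. Suppose that the lemma fails. Then there is a set~$X$ of more than~$\kappa$ elements for which the groups~$G_x^\circ$ are pairwise distinct and have the same dimension~$d$. The left congruences~$\equiv_F$ have at most~$\kappa$ classes in all. So we can choose $x\in X$ such that, for every~$F$, the $\equiv_F$-class of~$x$ contains another element of~$X$.

Let $K_F$ be the group generated by all~$G_y^\circ$ with $y\equiv_Fx$. By Yamabe's theorem, an arcwise connected subgroup of a Lie group is a connected immersed Lie subgroup~\cite{Go}. This applies to~$K_F$, and $\dim K_F>d$ by the choice of~$x$. If $g\in G_y^\circ$ and $y\equiv_Fx$, then $gx\equiv_Fgy=y\equiv_Fx$. It follows that $gx\equiv_Fx$ for all $g\in K_F$.

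Choose $F_0$ with $\dim K_{F_0}$ least. For $F\supseteq F_0$ we have $K_F\subseteq K_{F_0}$, so the two groups are equal. Thus each $g\in K_{F_0}$ satisfies $gx\equiv_Fx$ for all~$F$, that is, $gx=x$. This gives $\dim K_{F_0}\les d$, a contradiction.
\end{proof}

\begin{lemma}\label{L:Dense}
If $M$ is regular, then $G$ is dense in~$M$.
\end{lemma}

\begin{proof}
The elements~$s$ for which $x\mapsto sx$ has singular differential at~$1$ form a proper analytic subset of~$M$. It suffices to show that every other~$s$ is a unit. Choose~$t$ with $sts=s$. The map $x\mapsto stx$ is the identity on~$sM$, which has nonempty interior, so $st=1$ by the identity theorem. Now $x\mapsto tx$ has an analytic left inverse, so it is an open map. As $x\mapsto tsx$ is the identity on~$tM$, we also get $ts=1$.
\end{proof}

We need a standard fact about an idempotent analytic selfmap~$\rho$ of a connected manifold. At a fixed point, the differential of~$\rho$ is idempotent, so its rank equals its trace. The rank therefore has a constant value~$d$ on the connected set of fixed points. It is at most~$d$ everywhere by the chain rule, and equal to~$d$ near the fixed points by semicontinuity. By the rank theorem, the range of~$\rho$ is a closed connected submanifold of dimension~$d$, and every fixed point has an open neighborhood on which the fibers of~$\rho$ are connected submanifolds.

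\begin{lemma}\label{L:Fix}
If $M$ is regular, then $eM=\setm{y\in M}{G_e^\circ y=\set{y}}$ for every idempotent~$e$.
\end{lemma}

\begin{proof}
Clearly $G_e^\circ$ fixes each element of~$eM$. Conversely, let~$y$ be fixed by~$G_e^\circ$. Choose an open neighborhood~$V$ of~$e$ on which the fibers of $s\mapsto se$ are connected submanifolds. By Lemma~\ref{L:Dense}, there is a unit~$g$ so close to~$e$ that both~$g$ and~$ge$ lie in~$V$. They lie in the same fiber~$\Phi$.

As $\Phi\cap G\subseteq gG_e$, a neighborhood of~$g$ in~$\Phi$ is contained in~$gG_e^\circ$. The analytic map $s\mapsto sy$ is constant on that neighborhood, hence on~$\Phi$. Thus $gy=gey$, and so $y=ey$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Regular}}]
(iv)$\Rightarrow$(i) is a case of Theorem~\ref{T:Main}, and (i)$\Rightarrow$(ii) is obvious.

(ii)$\Rightarrow$(iii). Suppose that~(iii) fails for an idempotent~$e$. Then $\setm{s}{se=ese}$ is a proper analytic subset of~$M$. It contains the closed subgroup $\setm{g\in G}{geM=eM}$, which therefore has positive codimension, and hence index~$\fc$, in~$G$. So there are~$\fc$ different principal right ideals~$geM$. Each of them is generated by an idempotent. By Lemmas~\ref{L:Fix} and~\ref{L:Stab}, $\deg M\ges\fc$.

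(iii)$\Rightarrow$(iv). Let~$e$ be an idempotent. The dimension~$d$ of~$eM$ is the trace of the differential of $x\mapsto ex$ at~$e$. Hence $\dim fM=d$ for every idempotent~$f$ close enough to~$e$. For~$f$ close enough to~$e$, the map $x\mapsto efx$ also has rank at least~$d$ at~$e$. Its range is contained in $eM\cap fM$, because $ef=fef$. So $eM\cap fM$ has nonempty interior in both of the connected manifolds~$eM$ and~$fM$. By the identity theorem, $fx=x$ on~$eM$ and $ex=x$ on~$fM$, that is, $eM=fM$. Thus $e\mapsto eM$ is locally constant on the second countable space of idempotents, and it takes countably many values.
\end{proof}

\begin{corollary}\label{C:Both}
A regular connected Lie monoid embeds into both $\Self\NN$ and $(\Self\NN)^\op$ if{f} all its idempotents are central.
\end{corollary}

\begin{remark}
Let $M$ be the monoid of all maps $x\mapsto ax+b$ on~$\RR$. It is a regular connected Lie monoid, and its idempotents are the identity and the constant maps. They satisfy $es=ese$, but not $se=ese$. Hence~$M$ embeds into $(\Self\NN)^\op$, while $\deg M=\fc$. So the equality $\deg\bigl((\Self\NN)^\op\bigr)=\fc$ of~\cite{AW} is already forced by a two-dimensional Lie monoid.
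\end{remark}

The endomorphisms of a finite-dimensional module form a finite-dimensional algebra, so the next result answers Question~\ref{Qu:3}. Regularity is not assumed.

\begin{theorem}\label{T:Algebra}
Let $R$ be a finite-dimensional unital associative real algebra. Then $(R,\cdot)$ embeds into $\Self\kappa$ if{f} there are at most~$\kappa$ different sets $\Ann x=\setm{s\in R}{sx=0}$, for $x\in R$.
\end{theorem}

\begin{proof}
The Lie algebra of~$G_x$ is $\Ann x$, so the condition is necessary by Lemma~\ref{L:Stab}. For the converse, let~$R$ act on its dual vector space by $(x\varphi)(s)=\varphi(sx)$. This action is faithful, and the range of~$x$ is the orthogonal of $\Ann x$. Apply Corollary~\ref{C:Ranges}.
\end{proof}

\section{Commutative Lie monoids and the size of the continuum}\label{S:CH}

The criteria of Section~\ref{S:Regular} for degree~$\aleph_0$ do not involve the value of~$\fc$. For general connected Lie monoids, that value matters.

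\begin{theorem}\label{T:CH}
For every $n\ges0$, there is a commutative Lie monoid~$M$, with a Euclidean space as underlying manifold and with polynomial multiplication, such that for all infinite~$\kappa$,
\[
M\text{ embeds into }\Self\kappa\quad\Longleftrightarrow\quad\fc\les\kappa^{+n}.
\]
The construction of~$M$ is explicit and depends only on~$n$.
\end{theorem}

We first encode the inequality in a polynomial map. We then build that map into the multiplication of the non-units of a Lie monoid, in such a way that no other obstruction appears.

\begin{definition}\label{D:Sep}
Let $f\colon A_0\times X_0\to Y_0$ be a map. A subset~$\Lambda$ of $A_0\times X_0$ is \emph{$\kappa$-admissible} if it is a union of fibers of~$f$, it has at most~$\kappa$ different sections $\setm{a}{(a,x)\in\Lambda}$, and it has at most~$\kappa$ different sections $\setm{x}{(a,x)\in\Lambda}$. The map~$f$ is \emph{$\kappa$-separable} if its nonempty fibers are separated by a family of at most~$\kappa$ such sets.
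\end{definition}

Kuratowski's characterization of the alephs~\cite{Ku}, which extends a theorem of Sierpi\'nski, implies the following: \emph{$\fc\les\kappa^{+n}$ if{f} $\RR^{n+1}$ is a union of sets $B_0,\dots,B_n$ such that~$B_i$ has at most~$\kappa$ points on each line parallel to the $i$th axis.}

A \emph{corner} consists of points $q,p_0,\dots,p_n\in\RR^{n+1}$ such that~$p_i$ differs from~$q$ in the $i$th coordinate and in no other. Kuratowski's condition holds if{f} $\RR^{n+1}$ has a coloring by at most~$\kappa$ colors with no monochromatic corner. Indeed, given the sets~$B_i$, make them disjoint and split each~$B_i$ into~$\kappa$ color classes with at most one point on each line in direction~$i$. Given the coloring, let~$B_i$ consist of the points whose color is not repeated on their line in direction~$i$.

\begin{lemma}\label{L:Poly}
For each~$n$, there is a polynomial map $f\colon A_0\times X_0\to Y_0$, where $A_0$, $X_0$, $Y_0$ are finite-dimensional real vector spaces, that is $\kappa$-separable if{f} $\fc\les\kappa^{+n}$.
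\end{lemma}

\begin{proof}
Put $X_0=\RR^{n+1}$, with standard basis $e_0,\dots,e_n$. Let~$A_0$ consist of all pairs $(\gamma,t)$ with $\gamma=(q,r)\in X_0\times X_0$ and $t\in\RR$. When $r_i\neq0$, put $p_i(\gamma)=q+r_i^{-1}e_i$. Let $Z\subseteq A_0\times X_0$ consist of all points $(\gamma,i,q)$ and $(\gamma,i,p_i(\gamma))$, for $0\les i\les n$. The points of the second kind are described by the equations $t=i$, $r_i(x_i-q_i)=1$, and $x_j=q_j$ for $j\neq i$. Hence~$Z$ is the zero set of a real polynomial~$D$.

Let $\ell_0,\dots,\ell_n$ be the Lagrange polynomials for the nodes $0,\dots,n$, and put
\begin{gather*}
h=t+\sum_{i=0}^n\ell_i(t)\,r_i(x_i-q_i),\\
f=\bigl(D,\ D\gamma,\ Dt,\ Dx,\ h,\ h(n+1-h)\gamma\bigr).
\end{gather*}
Then $h=i$ at $(\gamma,i,q)$, and $h=i+1$ at $(\gamma,i,p_i(\gamma))$. The nonempty fibers of~$f$ are the following:
\begin{itemize}
\item the singletons outside~$Z$;
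\item the set $F_j(\gamma)$ of points of~$Z$ with first entry~$\gamma$ and $h=j$, for each~$\gamma$ and $1\les j\les n$;
\item the sets $F_0=Z\cap\set{h=0}$ and $F_{n+1}=Z\cap\set{h=n+1}$.
\end{itemize}

Suppose that a $\kappa$-admissible set~$\Lambda$ separates~$F_0$ from~$F_{n+1}$. Color each $x\in X_0$ by the corresponding section of~$\Lambda$. Every corner has the form $q,p_0(\gamma),\dots,p_n(\gamma)$. If it is monochromatic, then $(\gamma,i,q)\in\Lambda$ if{f} $(\gamma,i,p_i(\gamma))\in\Lambda$. For $i<n$, the latter point lies in the same fiber as $(\gamma,i+1,q)$. So $F_0\subseteq\Lambda$ if{f} $F_{n+1}\subseteq\Lambda$, a contradiction. Hence $\fc\les\kappa^{+n}$.

Conversely, assume that $\fc\les\kappa^{+n}$. The boxes disjoint from~$Z$ are admissible, and they separate each point outside~$Z$ from all other fibers.

Next, each $\gamma_0\in X_0\times X_0$ lies in arbitrarily small boxes~$\Gamma$ for which there is a box $Q\subseteq X_0$ containing~$q$, but no~$p_i(\gamma)$, for all $\gamma=(q,r)\in\Gamma$. This holds because the distances $1/|r_i|$ are locally bounded away from zero. For $1\les j\les n$, the set
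\[
\bigl(\Gamma\times\set{j}\times Q\bigr)\cup\bigl(\Gamma\times\set{j-1}\times(X_0\setminus Q)\bigr)
\]
meets~$Z$ in $\bigcup_{\gamma\in\Gamma}F_j(\gamma)$, so it is admissible. These countably many sets separate each $F_j(\gamma_0)$ from all other fibers in~$Z$.

It remains to separate $F_0$ from~$F_{n+1}$. Let $c\colon X_0\to\kappa$ have no monochromatic corner. For each $\gamma=(q,r)$, choose $i=i(\gamma)$ such that $r_i=0$ or $c(p_i(\gamma))\neq c(q)$. Put
\[
\Lambda=\setm{(\gamma,t,x)}{t>i(\gamma),\text{ or }t=i(\gamma)\text{ and }c(x)\neq c(q)}.
\]
This set has at most~$\kappa$ sections in either direction. A point of~$Z$ belongs to it if{f} $h>i(\gamma)$. Hence~$\Lambda$ is a union of fibers that contains~$F_{n+1}$ and misses~$F_0$.
\end{proof}

Now let $f\colon A_0\times X_0\to Y_0$ be any polynomial map as in the statement of Lemma~\ref{L:Poly}. Put
\[
A=\RR\oplus A_0,\qquad X=\RR\oplus X_0,\qquad U=A\oplus X,
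\]
and write $\hat a=(1,a)\in A$ and $\hat x=(1,x)\in X$. Let~$P$ be the symmetric algebra of~$U$, and let $P_{i,j}$ be its component of degree~$i$ in~$A$ and~$j$ in~$X$. Denote by~$\fm$ and~$\fn$ the ideals of elements without constant term in the polynomial rings~$P$ and $P\otimes P$, respectively.

Fix an odd integer $d\ges3$ greater than the degree of~$f$. The map
\[
\bigl((\alpha,a),(\xi,x)\bigr)\mapsto\alpha^d\xi^d\bigl(1,f(a/\alpha,x/\xi)\bigr)
\]
is polynomial on $A\times X$ and bihomogeneous of bidegree $(d,d)$, and it vanishes when $\alpha\xi=0$. Hence it has the form $(u,v)\mapsto\varphi(u^dv^d)$ for a linear map $\varphi\colon P_{d,d}\to\RR\oplus Y_0$. Consider the finite-dimensional local algebras
\begin{align*}
R_1&=P/\fm^2, & R_2&=P/(\ker\varphi+\fm^{2d+1}),\\
C&=P/\fm^{2d}, & R_3&=(P\otimes P)/\fn^{4d}.
\end{align*}
There are natural surjections $R_2\to C\to P/\fm^{d+1}$ and $R_3\to C\otimes C$. We write $\bar y$ for the image in~$C$ of $y\in R_2$. Define $\varepsilon\colon R_1\to P/\fm^{d+1}$ by
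\[
\varepsilon(\lambda+u)=\sum_{i=0}^d\lambda^{d-i}u^i/i!\,,\qquad\lambda\in\RR,\ u\in U.
\]
For $\lambda\neq0$ this is $\lambda^d\exp(u/\lambda)$. So~$\varepsilon$ is multiplicative on the units, and hence everywhere by continuity.

Let $M$ be the set of all $s=(s_1,s_2,s_3)\in R_1\times R_2\times R_3$ such that
\[
s_2\text{ maps to }\varepsilon(s_1)\text{ in }P/\fm^{d+1},\qquad s_3\text{ maps to }\bar s_2\otimes\bar s_2\text{ in }C\otimes C.
\]
This is a commutative monoid under componentwise multiplication. Linear sections of the two surjections identify~$M$ with the vector space
\[
R_1\times\ker(R_2\to P/\fm^{d+1})\times\ker(R_3\to C\otimes C),
\]
and in these coordinates the multiplication is polynomial.

Write $s_1=\lambda_s+u_s$. The constant terms of $s_1$, $s_2$, $s_3$ are $\lambda_s$, $\lambda_s^d$, $\lambda_s^{2d}$. So the group of units of~$M$ is $G=\setm{s}{\lambda_s\neq0}$. Put $J=M\setminus G$. Every $u\in U$ equals~$u_s$ for some $s\in J$. For $s\in J$, we have $s_2\equiv u_s^d/d!$ modulo~$\fm^{d+1}$. We also have $s_3\equiv0$ modulo~$\fn^{2d}$, because the kernel of $P\otimes P\to C\otimes C$ is contained in~$\fn^{2d}$. For homogeneous $w\in P$ of degree two, put $[w]=(0,w^d/d!^2,0)\in M$. Then
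\begin{equation}\label{Eq:Prod}
st=[u_su_t]\quad(s,t\in J),\qquad\qquad s[w]=[\lambda_sw]\quad(s\in M).
\end{equation}

The purpose of the component~$R_3$ is to prevent the obstruction of Lemma~\ref{L:Stab}.

\begin{lemma}\label{L:FinStab}
There are only finitely many groups~$G_t$, for $t\in M$.
\end{lemma}

\begin{proof}
If $t\in G$, then~$G_t$ is trivial, so let $t\in J$. The \emph{order} of an element of~$R_1$ or~$R_3$ is the least degree of a nonzero homogeneous component, or~$\infty$ for zero. These algebras are truncated polynomial rings, so annihilators in them depend only on orders. Thus the conditions $g_1t_1=t_1$ and $g_3t_3=t_3$ on $g\in G$ depend only on the orders of~$t_1$ and~$t_3$.

We claim that $g_3t_3=t_3$ implies $g_2t_2=\lambda_g^dt_2$. This is clear if $\bar t_2=0$. Otherwise $\bar t_2\otimes\bar t_2\neq0$, and since $C\otimes C$ vanishes above degree $4d-2$, the order of~$t_3$ is at most $4d-2$. Hence $g_3\equiv1$ modulo~$\fn^2$. The linear part of~$g_3$ is $\lambda_g^{2d-1}(u_g\otimes1+1\otimes u_g)$, so $u_g=0$. Thus $g_2\equiv\lambda_g^d$ modulo~$\fm^{d+1}$. As $t_2\equiv0$ modulo~$\fm^d$, the claim follows.

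Therefore $G_t$ is determined by the two orders and by whether $t_2=0$.
\end{proof}

Call a product $uv$, with $u,v\in U$, \emph{mixed} if $uv\notin P_{1,1}$. Since~$P$ is a domain, a nonzero product is mixed unless one factor lies in~$A$ and the other in~$X$. Put $J^2=\setm{st}{s,t\in J}$.

\begin{lemma}\label{L:Products}
The set $J^2\setminus\set{0}$ is the disjoint union of the sets
\[
\setm{[w]}{w\text{ mixed}}\quad\text{and}\quad\setm{[\mu\hat a\hat x]}{\mu\in\RR\setminus\set{0},\ (a,x)\in A_0\times X_0}.
\]
In the first set, $[w]$ determines~$w$. In the second, $[\mu\hat a\hat x]=[\nu\hat b\hat y]$ if{f} $\mu=\nu$ and $f(a,x)=f(b,y)$.
\end{lemma}

\begin{proof}
Let $w=w_0+w_1+w_2$, with $w_j\in P_{2-j,j}$. The element~$[w]$ determines all components of~$w^d$ outside~$P_{d,d}$. As $d\ges3$, these include
\[
w_0^d,\qquad dw_0^{d-1}w_1,\qquad dw_0^{d-1}w_2+\tbinom d2w_0^{d-2}w_1^2,\qquad w_2^d.
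\]
As $d$ is odd, $[w]$ therefore determines~$w_0$ and~$w_2$. It also determines~$w_1$ if $w_0\neq0$, and by symmetry if $w_2\neq0$. So the mixed products give distinct nonzero elements, none of which comes from~$P_{1,1}$.

For $u\in A$ and $v\in X$, we have $[uv]=0$ if the first coordinate of~$u$ or of~$v$ vanishes. Otherwise $uv=\mu\hat a\hat x$ with $\mu\neq0$, and $\varphi((uv)^d)=\mu^d(1,f(a,x))$. This gives the remaining assertions.
\end{proof}

\begin{lemma}\label{L:Realize}
We have $\deg M\les\kappa$ if{f} $f$ is $\kappa$-separable.
\end{lemma}

\begin{proof}
We use condition~(ii) of Lemma~\ref{L:Crit}. Suppose that $L\subseteq M$ has at most~$\kappa$ residuals. By~\eqref{Eq:Prod}, Lemma~\ref{L:Products}, and commutativity, the set $\setm{(a,x)}{[\hat a\hat x]\in L}$ is $\kappa$-admissible. If the sets~$L$ separate the points of~$M$, then the resulting sets separate the fibers of~$f$. This proves one implication.

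Conversely, let $f$ be $\kappa$-separable. It suffices to find at most~$\kappa$ sets, each with at most~$\kappa$ residuals, that separate every nonzero element of~$M$ from all other elements.

Consider first the $G$-invariant set $M\setminus J^2$. For each of the finitely many groups~$K$ of Lemma~\ref{L:FinStab}, choose a transversal~$W$ for the orbits in $M\setminus J^2$ with stabilizer~$K$. Choose countably many subsets~$W'$ of~$W$ that cover~$W$ and separate its points. By de~Bruijn's theorem for $G/K$, there is a nonempty countable family of subgroups~$H$ of countable index in~$G$ with intersection~$K$. Take all the sets
\[
L=\Theta W',\qquad\Theta\text{ a coset of one of the groups }H.
\]
These countably many sets separate each point of $M\setminus J^2$ from all other points of~$M$. For $t\in G$, we have $L_t=(t^{-1}\Theta)W'$. For $t\in J$, we have $L_t\subseteq G$, since~$L$ misses~$J^2$, and~$L_t$ is either empty or a coset of~$H$. So~$L$ has countably many residuals.

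Now consider $J^2\setminus\set{0}$. Apply de~Bruijn's theorem to the multiplicative group of the field of fractions of~$P$. Let~$H$ range over countably many subgroups of countable index with trivial intersection, and~$\Theta$ over their cosets. Let~$\Lambda$ range over a family that witnesses $\kappa$-separability and contains $A_0\times X_0$. Take all the sets
\begin{align}
L&=\setm{[w]}{w\text{ mixed},\ w\in\Theta},\label{Eq:Mixed}\\
L&=\setm{[\mu\hat a\hat x]}{\mu\in\Theta\cap\RR,\ (a,x)\in\Lambda}.\label{Eq:Pure}
\end{align}
By Lemma~\ref{L:Products}, they separate each point of $J^2\setminus\set{0}$ from all other points of~$M$. We count their residuals by means of~\eqref{Eq:Prod} and Lemma~\ref{L:Products}.

For $t\in G$, the residual~$L_t$ is obtained by replacing~$\Theta$ with $\lambda_t^{-1}\Theta$. Let $t\in J$. Then $L_t\cap G$ is either empty or of the form $\setm{g\in G}{\lambda_g\in\Theta'}$ for a coset~$\Theta'$ of~$H$. It remains to consider
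\[
L_t\cap J=\setm{s\in J}{[u_su_t]\in L}.
\]
In case~\eqref{Eq:Mixed}, this set is empty if $u_t=0$. Otherwise it is determined by the coset~$u_tH$ and by whether~$u_t$ lies in~$A$, in~$X$, or in neither. In case~\eqref{Eq:Pure}, it is empty unless $u_t=\nu\hat a$ or $u_t=\nu\hat x$ with $\nu\neq0$. It is then determined by which of the two forms occurs, by~$\nu H$, and by the section of~$\Lambda$ at~$a$ or at~$x$. In both cases, $L$ has at most~$\kappa$ residuals.
\end{proof}

Theorem~\ref{T:CH} follows from Lemmas~\ref{L:Poly} and~\ref{L:Realize}. The case $n=1$, $\kappa=\aleph_0$ reads as follows.

\begin{corollary}\label{C:CH}
There is an explicit commutative connected Lie monoid that acts faithfully on a countable set if{f} the continuum hypothesis holds.
\end{corollary}

\section{Open problems}\label{S:Open}

The proof of Proposition~\ref{P:Full} uses a properly discontinuous action of a free group of infinite rank, so it does not apply to compact manifolds.

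\begin{problem}
Does the group of all analytic diffeomorphisms of the circle embed into $\Sym\NN$?
\end{problem}

By Corollary~\ref{C:Groups}, no obstruction can be found among countably many analytic flows.

In Theorems~\ref{T:Regular} and~\ref{T:CH}, the degree is either~$\aleph_0$ or the least infinite~$\kappa$ with $\fc\les\kappa^{+n}$, for some $n\ges0$.

\begin{problem}
Is it consistent with ZFC that some connected Lie monoid has a degree of neither form?
\end{problem}

\begin{problem}
Assuming the continuum hypothesis, characterize the connected Lie monoids that embed into $\Self\NN$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AW}
J. Ara\'ujo and F. Wehrung, \emph{Embedding properties of endomorphism semigroups}, Fund. Math. \textbf{202} (2009), 125--146.

\bibitem{Be}
G.\,M. Bergman, \emph{Some results on embeddings of algebras, after de Bruijn and McKenzie}, Indag. Math. (N.S.) \textbf{18} (2007), 349--403.

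\bibitem{dB}
N.\,G. de Bruijn, \emph{Embedding theorems for infinite groups}, Indag. Math. \textbf{19} (1957), 560--569; Addendum, ibid. \textbf{26} (1964), 594--595.

\bibitem{CM}
A. Conversano and N. Monod, \emph{Lie groups in the symmetric group: reducing Ulam's problem to the simple case}, J. Algebra (2024).

\bibitem{EC}
Yu.\,L. Ershov and V.\,A. Churkin, \emph{One problem of Ulam}, Dokl. Math. \textbf{70} (2004), 896--898.

\bibitem{Fo}
O. Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics \textbf{81}, Springer, 1981.

\bibitem{Go}
M. Goto, \emph{On an arcwise connected subgroup of a Lie group}, Proc. Amer. Math. Soc. \textbf{20} (1969), 157--162.

\bibitem{Ka}
R.\,R. Kallman, \emph{Every reasonably sized matrix group is a subgroup of $S_\infty$}, Fund. Math. \textbf{164} (2000), 35--40.

\bibitem{Ku}
C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

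\bibitem{McK}
R. McKenzie, \emph{A note on subgroups of infinite symmetric groups}, Indag. Math. \textbf{33} (1971), 53--58.

\bibitem{Mo}
N. Monod, \emph{Lie groups as permutation groups: Ulam's problem in the nilpotent case}, J. Group Theory (2022), arXiv:2110.01650.

\bibitem{MT}
N. Monod and A. Thom, \emph{Lie groups are countably representable}, preprint, 2026, arXiv:2610.18464.

\bibitem{Sc}
J.\,H. Schmerl, \emph{Avoidable algebraic subsets of Euclidean space}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2479--2489.

\bibitem{Th}
S. Thomas, \emph{Infinite products of finite simple groups. II}, J. Group Theory \textbf{2} (1999), 401--434.

\bibitem{Ul}
S.\,M. Ulam, \emph{A Collection of Mathematical Problems}, Interscience, New York, 1960.

\bibitem{Wi}
A.\,J. Wilkie, \emph{Some local definability theory for holomorphic functions}, in: Model Theory with Applications to Algebra and Analysis, Vol.~1, Cambridge University Press, 2008, 197--213.

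\end{thebibliography}

\end{document}
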